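\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A short proof that tough $(P_2\cup P_3)$-free graphs\\ are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
A graph is $t$-tough if at least $tc$ vertices must be deleted to split it into $c\ge 2$ components. Chv\'atal conjectured that, for some constant $t_0$, all $t_0$-tough graphs of order at least three are hamiltonian. Shan proved this with $t_0=15$ for $(P_2\cup P_3)$-free graphs, that is, graphs in which no five vertices induce the disjoint union of an edge and a three-vertex path. We give a short proof of Shan's theorem that uses no outside result except Hall's theorem. The proof also lowers the constant from $15$ to $10$.

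\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V(G)$. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $\alpha(G)$ for the largest size of an independent set. For $A\subseteq V(G)$, let $G[A]$ be the subgraph induced on $A$, and let $G-A=G[V(G)\setminus A]$. The set of vertices outside $A$ with a neighbor in $A$ is $N(A)$, and $N[A]=A\cup N(A)$. Degrees and neighborhoods are always taken in $G$, even when a subgraph is under discussion.

Write $c(G)$ for the number of components of $G$. Following Chv\'atal~\cite{Ch}, we call $G$ \emph{$t$-tough} if $|S|\ge t\cdot c(G-S)$ whenever $S\subseteq V(G)$ and $c(G-S)\ge 2$. Hamiltonian graphs are $1$-tough. In the other direction, Chv\'atal conjectured that some fixed toughness $t_0$ forces a hamiltonian cycle in every graph of order at least three. The conjecture is open, and examples of Bauer, Broersma and Veldman~\cite{BBV} rule out every $t_0<9/4$.

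Many special cases are known; see the survey~\cite{BBS}. Several concern \emph{$R$-free} graphs, those with no induced copy of a given graph $R$. For $2K_2$-free graphs, Broersma, Patel and Pyatkin~\cite{BPP} showed that toughness $25$ suffices. This was lowered to $3$ by Shan~\cite{S20}, to $2$ by Ota and Sanka~\cite{OS}, and to $3/2$ in a recent preprint of Chen, Fan and Liu~\cite{CFL}.

Write $P_\ell$ for the path of order $\ell$, and $P_2\cup P_3$ for the disjoint union of $P_2$ and $P_3$. Every $2K_2$-free graph is $(P_2\cup P_3)$-free. Shan~\cite{S21} proved that toughness $15$ suffices in this larger class, and we know of no later improvement or alternative proof. Since $15$-tough graphs are $10$-tough, the following theorem contains Shan's.

\begin{THM}\label{main}
Every $10$-tough $(P_2\cup P_3)$-free graph of order at least three is hamiltonian.
\end{THM}

We have not tried to optimize the constant. It cannot be taken below $3/2$, because split graphs are $(P_2\cup P_3)$-free and there are non-hamiltonian split graphs with toughness arbitrarily close to $3/2$; see~\cite{Ch,KLM}.

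The proof has two steps. First, any cycle through the vertices of degree less than $\alpha(G)$ can be enlarged to a hamiltonian cycle. Second, these vertices induce disjoint cliques, which can be linked into a cycle greedily by shortest paths.

Several ingredients come from earlier work. The exchange argument in Lemma~\ref{extend} is that of Chv\'atal and Erd\H{o}s~\cite{CE}. The observation on complete components behind Lemma~\ref{cut}, and the use of disjoint three-vertex paths centered at vertices of small degree, appear in~\cite{S21}. The plan of covering the vertices of small degree first and inserting other vertices afterwards was used by Shan~\cite{S25} and by Lu, Wu and Zhou~\cite{LWZ} for $(P_4\cup P_1)$-free graphs, where there is an analogue of our Claim~\ref{cliques}. Shan and Tanyel~\cite{ST} used it for $(2P_2\cup P_1)$-free graphs. The simplification here comes from the criterion in Lemma~\ref{extend} and the linking property in Claim~\ref{link}. They replace the path-insertion lemma of~\cite{S21}, its long analysis of cutsets that leave two nontrivial components, and its use of the minimum degree theorem of Bauer, Broersma, van den Heuvel and Veldman~\cite{BBHV}.

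\section{Proof of Theorem~\ref{main}}

An \emph{$(x,y)$-path} is a path with ends $x$ and $y$. If $C$ is an oriented cycle and $x\in V(C)$, then $x^+$ is the vertex following $x$ on $C$, and $X^+=\{x^+ : x\in X\}$ for $X\subseteq V(C)$. The paths from $x$ to $y$ along $C$, with and against the orientation, are written $x\overrightarrow{C}y$ and $x\overleftarrow{C}y$. We use freely the fact that a connected graph with no induced $P_3$ is complete.

The first lemma is Hall's theorem, applied after each vertex of $U$ is duplicated.

\begin{LEM}[Hall~\cite{Hall}]\label{hall}
Let $U=\{u_1,\dots,u_k\}$ be an independent set in a graph. If $|N(W)|\ge 2|W|$ for all $W\subseteq U$, then there are $2k$ distinct vertices $x_1,y_1,\dots,x_k,y_k$ with $x_i,y_i\in N(u_i)$ for each $i$.
\end{LEM}

\begin{LEM}\label{cut}
Let $G$ be a $t$-tough $(P_2\cup P_3)$-free graph, where $t>0$. Let $A\subseteq V(G)$ be such that $G[A]$ has an edge and $N[A]\ne V(G)$. Then
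\[
|N(A)|\ge t(|I|+1)
\]
for every independent set $I$, possibly empty, that is disjoint from $N[A]$.
\end{LEM}

\begin{proof}
An induced $P_3$ in $G-N[A]$ would form an induced $P_2\cup P_3$ with an edge of $G[A]$. So each component of $G-N[A]$ is complete and contains at most one vertex of $I$. The graph $G-N(A)$ is the disjoint union of the nonempty graphs $G[A]$ and $G-N[A]$. Hence $c(G-N(A))\ge\max\{2,|I|+1\}$, and toughness gives the inequality.
\end{proof}

\begin{LEM}\label{extend}
Let $G$ be a $1$-tough $(P_2\cup P_3)$-free graph. If some cycle of $G$ contains all vertices of degree less than $\alpha(G)$, then $G$ is hamiltonian.
\end{LEM}

\begin{proof}
Take a longest such cycle $C$ and orient it. Then no longer cycle contains $V(C)$. Suppose that $G-V(C)$ has a component $H$. Let $X=N(V(H))$, which is a nonempty subset of $V(C)$ because $G$ is connected.

For distinct $x,y\in X$, there is an $(x,y)$-path $P$ of length at least two whose inner vertices lie in $H$. We have $y\ne x^+$, since otherwise we could lengthen $C$ by replacing the edge $xy$ with $P$. Likewise $x\ne y^+$. Also $x^+$ and $y^+$ are nonadjacent, since otherwise
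\[
xPy\overleftarrow{C}x^+y^+\overrightarrow{C}x
\]
would be a longer cycle containing $V(C)$. Thus $X^+$ is a nonempty independent set disjoint from $N[V(H)]$.

If $H$ has an edge, then Lemma~\ref{cut} gives $|X|\ge |X^+|+1$, which is false. So $H$ is a single vertex $v$. Now $X^+\cup\{v\}$ is an independent set of size $d(v)+1$. Hence $d(v)<\alpha(G)$, contrary to $v\notin V(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a $10$-tough $(P_2\cup P_3)$-free graph of order $n\ge 3$, and put $\alpha=\alpha(G)$. We may assume that $G$ is not complete, so $\alpha\ge2$. Toughness, applied to the complement of a maximum independent set, gives
\begin{equation}\label{order}
n\ge 11\alpha.
\end{equation}
Let
\[
L=\{v\in V(G) : d(v)<\alpha\}.
\]
By Lemma~\ref{extend}, it suffices to find a cycle containing $L$. Toughness implies that $G$ is $2$-connected and so has a cycle. We may therefore assume that $L\ne\emptyset$.

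\begin{CLA}\label{cliques}
Every component of $G[L]$ is complete.
\end{CLA}

\begin{claimproof}
Suppose that $abc$ is an induced path in $G[L]$. The set $N(a)\cup N(b)\cup N(c)$ contains $a,b,c$ and has fewer than $3\alpha$ vertices. By~\eqref{order}, more than $\alpha$ vertices lie outside it, so two of them are adjacent. These two vertices and $a,b,c$ induce $P_2\cup P_3$, a contradiction.
\end{claimproof}

Let $D_1,\dots,D_k$ be the components of $G[L]$. In each $D_i$ choose a vertex $u_i$ whose degree in $G$ is smallest, and let $U=\{u_1,\dots,u_k\}$. This set is independent, so $k\le\alpha$. Each neighbor of $u_i$ lies in $D_i$ or outside $L$. Therefore
\begin{equation}\label{mindeg}
d(u)\le d(x)\qquad\text{for all $u\in U$ and $x\in N(u)$.}
\end{equation}

\begin{CLA}\label{link}
Let $Z\subseteq V(G)$ satisfy $|Z\setminus U|<5k$, and let $x,y$ be distinct vertices of $N(U)\setminus Z$. Then $G-Z$ has an $(x,y)$-path with at most three inner vertices.
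\end{CLA}

\begin{claimproof}
A shortest path is induced, and $P_6$ contains an induced $P_2\cup P_3$. So it is enough to show that $G-Z$ has some $(x,y)$-path. Suppose that it has none, and let $S$ be a minimal subset of $Z$ separating $x$ from $y$. Let $A$ and $B$ be the vertex sets of the components of $G-S$ containing $x$ and $y$, respectively. By minimality, $N(A)=N(B)=S$.

Suppose that $S$ contains distinct vertices $u,u'\in U$. Since $|S|<6k\le 6\alpha$, the set $S\cup N(u)\cup N(u')$ has fewer than $8\alpha$ vertices. By~\eqref{order}, more than $\alpha$ vertices lie outside it, so two of them are joined by an edge $e$. This edge lies in a single component of $G-S$, and by symmetry we may assume that this component is not $G[A]$. Then the ends of $e$ have no neighbor in $A\cup\{u,u'\}$. But $G[A\cup\{u,u'\}]$ is connected and not complete, so it contains an induced $P_3$. With $e$, this gives an induced $P_2\cup P_3$, a contradiction. Hence
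\begin{equation}\label{small}
|S\cap U|\le 1,\qquad\text{and so}\qquad |S|\le 5k.
\end{equation}

\medskip\noindent\textbf{Case 1: Both $A$ and $B$ have at least two vertices.}

By symmetry, assume that $|A\cap U|\le|B\cap U|$. Then $I=U\setminus(S\cup A)$ contains at least half of $U\setminus S$, so $|I|\ge (k-1)/2$. As $y\notin N[A]$, Lemma~\ref{cut} applies to $A$ and $I$. It gives $|S|\ge 10(|I|+1)>5k$, contrary to~\eqref{small}.

\medskip\noindent\textbf{Case 2: One of $A$ and $B$ is a single vertex.}

By symmetry, assume that $A=\{x\}$, so that $S=N(x)$. Since $x\in N(U)$, it follows from~\eqref{small} that $x$ has exactly one neighbor $u$ in $U$. Thus $I=U\setminus\{u\}$ is disjoint from $N[\{u,x\}]=N(u)\cup N(x)$. By \eqref{order}, \eqref{mindeg} and \eqref{small},
\[
|N[\{u,x\}]|\le d(u)+d(x)\le 2|S|\le 10k<n.
\]
In particular, $|N(\{u,x\})|\le 10k-2$. However, Lemma~\ref{cut} applied to $\{u,x\}$ and $I$ gives $|N(\{u,x\})|\ge 10k$, a contradiction.
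\end{claimproof}

We now build the cycle. Every $W\subseteq U$ satisfies $|N(W)|\ge 2|W|$. For $|W|=1$ this follows from $2$-connectedness. For $|W|\ge2$ it follows from toughness, since the vertices of $W$ are isolated in $G-N(W)$. So Lemma~\ref{hall} gives vertex-disjoint paths
\[
T_i=x_iu_iy_i\qquad(1\le i\le k).
\]
We may assume that $T_i$ contains an edge of $D_i$ whenever $|V(D_i)|\ge2$. Indeed, if it does not, replace $x_i$ by a vertex of $D_i$ other than $u_i$. That vertex is adjacent to $u_i$ by Claim~\ref{cliques}. It is adjacent to no other vertex of $U$, so the paths remain disjoint.

Put $x_{k+1}=x_1$. For $i=1,\dots,k$ in turn, use Claim~\ref{link} to choose a $(y_i,x_{i+1})$-path $Q_i$ that has at most three inner vertices and avoids
\[
Z_i=\Bigl(\bigcup_{j=1}^{k}V(T_j)\cup\bigcup_{j<i}V(Q_j)\Bigr)\setminus\{y_i,x_{i+1}\}.
\]
The claim applies because $y_i,x_{i+1}\in N(U)$ and $|Z_i\setminus U|\le 2k+3(i-1)<5k$. Then
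\[
C=x_1u_1y_1Q_1x_2u_2y_2Q_2\cdots x_ku_ky_kQ_kx_1
\]
is a cycle. It contains $U$, and it contains an edge of every $D_i$ with at least two vertices. As each such $D_i$ is complete, we can replace that edge by a path with the same ends whose set of inner vertices is $V(D_i)\setminus V(C)$. The resulting cycle contains $L$, so $G$ is hamiltonian by Lemma~\ref{extend}.
\end{proof}

\end{document}
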